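# A short proof of the matrix bounded differences inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Paulin's bounded differences inequality for matrix-valued functions of independent or weakly dependent random variables, with no loss in the constants. The proof shows that one expected trace exponential increases along the Glauber semigroup. It uses no Stein kernel, no coupling of Markov chains, no three-matrix trace inequality and no form of Lieb's theorem. It also needs Dobrushin's condition only in the spectral norm.

## 1. The result

### Setting

Let $Z=(Z_1,\dots,Z_n)$ take values in a product $\Lambda=\Lambda_1\times\dots\times\Lambda_n$ of measurable spaces. Write $x\sim_i y$ if $x,y\in\Lambda$ agree outside coordinate $i$.

Let $\mu_i(\cdot\mid x)$ be the conditional law of $Z_i$ given the other coordinates. It is a probability kernel that does not depend on $x_i$. A *Dobrushin matrix* for $Z$ is an $n\times n$ matrix $D$, with nonnegative entries and zero diagonal, such that
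$$
d_{TV}\big(\mu_i(\cdot\mid x),\mu_i(\cdot\mid y)\big)\le\sum_j D_{ij}\,\mathbf 1[x_j\ne y_j]\qquad\text{for all } i,x,y .
$$
Here $d_{TV}(\alpha,\beta)=\sup_B|\alpha(B)-\beta(B)|$. For independent variables we take $D=0$. We write $\|D\|_p$ for the operator norm of $D$ on $\ell_p^n$.

Let $H$ be a measurable map from $\Lambda$ to the Hermitian $d\times d$ matrices. Suppose that fixed Hermitian matrices $A_1,\dots,A_n$ satisfy
$$
\big(H(x)-H(y)\big)^2\preceq A_i^2\qquad\text{whenever }x\sim_i y. \tag{1}
$$
In particular, $H$ is bounded. Put
$$
V=\sum_i A_i^2,\qquad \sigma^2=\|V\|,
$$
where $\|\cdot\|$ is the spectral norm. We assume $\sigma>0$, since otherwise $H$ is constant.

### Previous results

**Theorem A** (Paulin [9, Theorem 2.1]). *If $\max(\|D\|_1,\|D\|_\infty)<1$, then for all $t\ge0$,*
$$
\mathbb P\{\lambda_{\max}(H(Z)-\mathbb EH(Z))\ge t\}\le d\,e^{-t^2/(c\sigma^2)},
\qquad
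c=\frac12\left(\frac1{1-\|D\|_1}+\frac1{1-\|D\|_\infty}\right).
$$
*In particular, the bound is $d\,e^{-t^2/\sigma^2}$ for independent variables.*

For independent variables, Tropp [13, Corollary 7.5] had obtained $d\,e^{-t^2/(8\sigma^2)}$ from Lieb's concavity theorem. For $d=1$, Chatterjee [2, Theorem 4.3] had proved concentration under the condition $\|D\|_2<1$. Paulin's proof combines Chatterjee's coupling construction with the matrix exchangeable pairs of Mackey, Jordan, Chen, Farrell and Tropp [8].

Paulin, Mackey and Tropp [10, Corollaries 4.1 and 5.2] reorganized that argument and replaced $c$ by
$$
b=\Big(1-\tfrac12(\|D\|_1+\|D\|_\infty)\Big)^{-1}.
$$
Theirs is the simplest earlier proof of the full theorem that I know.

The later Efron–Stein approach [11] and the Bakry–Émery approach of Huang and Tropp [6] give the weaker bound $d\,e^{-t^2/(2\sigma^2)}$ for independent variables. Ercan [4] derives subgaussian matrix bounds for finite reversible chains from a complete modified log-Sobolev inequality, which must be established separately.

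### What is new

**Theorem 1.** *Assume (1) and $\kappa:=1-\|D\|_2>0$. Then for all real $\theta$,*
$$
\mathbb E\operatorname{tr}\exp\big(\theta(H(Z)-\mathbb EH(Z))\big)\le \operatorname{tr}\exp\Big(\frac{\theta^2V}{4\kappa}\Big), \tag{2}
$$
*and for all $t\ge0$,*
$$
\mathbb P\{\lambda_{\max}(H(Z)-\mathbb EH(Z))\ge t\}\le d\,e^{-\kappa t^2/\sigma^2}. \tag{3}
$$

**Theorem 1 contains Theorem A.** For real unit vectors $u,w$,
$$
|u^{\mathsf T}Dw|\le\sum_{i,j}D_{ij}\,\frac{u_i^2+w_j^2}{2}\le\frac{\|D\|_\infty+\|D\|_1}{2}.
$$
So the hypothesis of Theorem A gives $\kappa>0$ and $1/\kappa\le b$. Also $b\le c$, by convexity of $r\mapsto1/(1-r)$.

The main contribution is the proof. The proofs in [9, 10] differentiate in $\theta$ and then expand the factor $H$ in $\mathbb E\operatorname{tr}(He^{\theta H})$ along a pair of coupled Markov chains. This produces terms $\operatorname{tr}[C(e^X-e^Y)]$ with a third matrix $C$, which require a new trace inequality.

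We instead run the dynamics *inside the exponential*. Then only the elementary case $C=X-Y$ occurs, and the theorem reduces to the sign of one derivative. The weaker hypothesis on $D$ and the matrix $V$ in (2), in place of its norm, require no extra work.

The ingredients have the following origins, and each is proved in full below.

- Differentiating an exponential moment along a semigroup is a classical scalar device; see Ledoux [7] and Schmuckenschläger [12].
- Lemma 2 comes from the two-matrix trace inequality of [8, Lemma 3.4].
- Inequality (5) is Dobrushin's oscillation estimate [3, 5]. For its scalar semigroup consequence, see Wu [14, Proposition 2.5].
- Matrix semigroup estimates are also obtained by testing on vectors in [6].
- The passage from (2) to (3) is due to Ahlswede and Winter [1].

## 2. The proof

Let $x^{j,a}$ denote $x$ with its $j$th coordinate replaced by $a$. For a bounded measurable function $g$ on $\Lambda$, with vector or matrix values, define
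$$
Q_jg(x)=\int g(x^{j,a})\,\mu_j(da\mid x),\qquad S=\sum_{j=1}^nQ_j,\qquad
P_s=e^{-ns}\sum_{k\ge0}\frac{s^k}{k!}S^k\quad(s\ge0).
$$
Each $Q_j$ is a contraction in the supremum norm. So the series converges in that norm, and
$$
\frac{d}{ds}P_sg=\sum_j(Q_j-I)P_sg .
$$

Let $Z^{(j)}$ be $Z$ with its $j$th coordinate redrawn from $\mu_j(\cdot\mid Z)$, so that $Q_jg(Z)=\mathbb E[g(Z^{(j)})\mid Z]$. Given the other coordinates, the old and new $j$th coordinates are independent with the same law. Hence the pair $(Z,Z^{(j)})$ is exchangeable. In particular, $\mathbb EQ_jg(Z)=\mathbb Eg(Z)$, and therefore $\mathbb EP_sg(Z)=\mathbb Eg(Z)$.

**Lemma 2.** *If $(X,Y)$ is an exchangeable pair of bounded random Hermitian matrices, then*
$$
\mathbb E\operatorname{tr}\big[(X-Y)e^X\big]\le\tfrac12\,\mathbb E\operatorname{tr}\big[(X-Y)^2e^X\big].
$$

*Proof.* Let $(u_k)$ and $(v_l)$ be orthonormal eigenbases of $X$ and $Y$, with eigenvalues $a_k$ and $b_l$. For any scalar functions $f,g$,
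$$
\operatorname{tr}[f(X)g(Y)]=\sum_{k,l}|u_k^*v_l|^2f(a_k)g(b_l).
$$
After expanding and using cyclicity of the trace, every term on the left below has this form. Thus
$$
\begin{aligned}
&\operatorname{tr}\Big[\tfrac12(X-Y)^2(e^X+e^Y)-(X-Y)(e^X-e^Y)\Big]\\
&\qquad=\sum_{k,l}|u_k^*v_l|^2\Big[\tfrac12(a_k-b_l)^2(e^{a_k}+e^{b_l})-(a_k-b_l)(e^{a_k}-e^{b_l})\Big].
\end{aligned}
$$
Each bracket on the right is nonnegative, because convexity of $\exp$ gives $\frac{e^a-e^b}{a-b}\le\frac{e^a+e^b}2$ for $a\ne b$. By exchangeability, the left side has expectation
$$
\mathbb E\operatorname{tr}[(X-Y)^2e^X]-2\,\mathbb E\operatorname{tr}[(X-Y)e^X].\qquad\square
$$

**Lemma 3.** *Let $H_s=P_sH$. If $y^j\sim_jx$ for $j=1,\dots,n$, then*
$$
\sum_j\big(H_s(x)-H_s(y^j)\big)^2\preceq e^{-2\kappa s}\,V. \tag{4}
$$

*Proof.* Write $|\cdot|$ for the Euclidean norm. For bounded measurable $g:\Lambda\to\mathbb C^d$, let $\delta(g)\in\mathbb R^n$ have entries
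$$
\delta_i(g)=\sup_{x\sim_iy}|g(x)-g(y)|.
$$
We claim that
$$
\delta_i(Q_ig)=0,\qquad \delta_i(Q_jg)\le\delta_i(g)+D_{ji}\,\delta_j(g)\quad(j\ne i). \tag{5}
$$
The first statement holds because $Q_ig(x)$ does not depend on $x_i$. For the second, let $x\sim_iy$. By the Jordan decomposition, $\mu_j(\cdot\mid x)-\mu_j(\cdot\mid y)=p(\alpha-\beta)$, where $\alpha,\beta$ are probability measures and $0\le p\le D_{ji}$. Hence
$$
Q_jg(x)-Q_jg(y)=\int\big[g(x^{j,a})-g(y^{j,a})\big]\mu_j(da\mid x)+p\iint\big[g(y^{j,a})-g(y^{j,a'})\big]\alpha(da)\beta(da').
$$
The two integrands have norms at most $\delta_i(g)$ and $\delta_j(g)$, respectively. This proves (5).

Summing (5) over $j$ gives $\delta(Sg)\le(n-1)\delta(g)+D^{\mathsf T}\delta(g)$ entrywise, so $|\delta(Sg)|\le(n-\kappa)|\delta(g)|$. The map $g\mapsto|\delta(g)|$ is a seminorm, continuous in the supremum norm. Therefore
$$
|\delta(P_sg)|\le e^{-ns}\sum_{k\ge0}\frac{s^k(n-\kappa)^k}{k!}\,|\delta(g)|=e^{-\kappa s}|\delta(g)|.
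$$

Now fix $v\in\mathbb C^d$ and take $g(x)=H(x)v$. Then $P_sg=H_sv$, and (1) gives $\delta_j(g)^2\le v^*A_j^2v$. So
$$
\sum_j\big|\big(H_s(x)-H_s(y^j)\big)v\big|^2\le|\delta(P_sg)|^2\le e^{-2\kappa s}\,v^*Vv .
$$
Since $v$ is arbitrary, this is (4). $\square$

**Proof of Theorem 1.** To prove (2), replace $H$ by $\theta(H-\mathbb EH(Z))$ and $A_i$ by $\theta A_i$. We may thus assume that $\theta=1$ and $\mathbb EH(Z)=0$. Define
$$
X_s(x)=H_s(x)+\frac{1-e^{-2\kappa s}}{4\kappa}\,V,\qquad m(s)=\mathbb E\operatorname{tr}e^{X_s(Z)} .
$$

*The function $m$ is nondecreasing.* Put
$$
\Delta_j=H_s(Z)-H_s(Z^{(j)})=X_s(Z)-X_s(Z^{(j)}).
$$
Then the derivative of $X_s$ in $s$ is
$$
\dot X_s(Z)=\tfrac12e^{-2\kappa s}V-\sum_j\mathbb E[\Delta_j\mid Z].
$$
The power series and cyclicity give $\frac d{ds}\operatorname{tr}e^{X_s}=\operatorname{tr}[\dot X_se^{X_s}]$. Since $X_s$ and $\dot X_s$ are uniformly bounded, we may differentiate under the expectation:
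$$
\begin{aligned}
m'(s)&=\mathbb E\operatorname{tr}\Big[\Big(\tfrac12e^{-2\kappa s}V-\sum_j\Delta_j\Big)e^{X_s(Z)}\Big]\\
&\ge\tfrac12\,\mathbb E\operatorname{tr}\Big[\Big(e^{-2\kappa s}V-\sum_j\Delta_j^2\Big)e^{X_s(Z)}\Big]\ \ge\ 0 .
\end{aligned}
$$
The first inequality is Lemma 2 for the pairs $\big(X_s(Z),X_s(Z^{(j)})\big)$. The second follows from Lemma 3, because a product of two positive semidefinite matrices has nonnegative trace.

*The endpoints.* By (4), changing one coordinate changes $H_s$ by at most $\sigma e^{-\kappa s}$ in norm. Since $\mathbb EH_s(Z)=0$, it follows that $\sup_x\|H_s(x)\|\le n\sigma e^{-\kappa s}\to0$. Hence
$$
\mathbb E\operatorname{tr}e^{H(Z)}=m(0)\le\lim_{s\to\infty}m(s)=\operatorname{tr}e^{V/(4\kappa)},
$$
which is (2).

*The tail bound.* Return to the original $H$. For $\theta\ge0$ and Hermitian $M$ we have $e^{\theta\lambda_{\max}(M)}\le\operatorname{tr}e^{\theta M}$. So Markov's inequality and (2) give
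$$
\mathbb P\{\lambda_{\max}(H(Z)-\mathbb EH(Z))\ge t\}\le d\exp\Big(-\theta t+\frac{\theta^2\sigma^2}{4\kappa}\Big).
$$
Taking $\theta=2\kappa t/\sigma^2$ yields (3). $\blacksquare$

## 3. Remarks

**What has been removed.** The table compares the steps of the earlier full-strength proofs with Section 2.

| Step in [9, 10] | Here |
|---|---|
| Construct a Stein kernel from two coupled chains and verify its summability | Not needed |
| Prove a mean value trace inequality for three matrices | The two-matrix case, which is a scalar inequality summed over eigenvalues |
| Analyze the coupling, by coupon collecting for independent variables and by iterated maximal couplings for dependent ones | The one-step estimate (5), which covers both cases |
| Bound the terms of the kernel series, sum them, and integrate a differential inequality in $\theta$ | The inequality $m'(s)\ge0$ |

**The constant in (2) is optimal.** In the independent case, $1/4$ cannot be replaced by a smaller constant valid in all dimensions, although $1/8$ is valid for scalars.

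To see this, take $n=1$ and let $Z$ be uniform on $\{1,\dots,N\}$. Let $H(z)=\gamma_z$, where $\gamma_1,\dots,\gamma_N$ are anticommuting Hermitian matrices with $\gamma_z^2=I$, such as suitable tensor products of Pauli matrices. Then (1) holds with $V=2I$, and
$$
\mathbb E\big(H(Z)-\mathbb EH(Z)\big)^2=(1-1/N)\,I .
$$
If (2) holds with $C$ in place of $1/4$, comparing the coefficients of $\theta^2$ gives $\frac12(1-1/N)\le2C$. Letting $N\to\infty$ yields $C\ge1/4$. We make no claim that the exponent in the tail bound (3) is optimal.
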